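\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\inte}{int}

\title[Ellipses as uniformly dense domains]{Characterization of ellipses\\
as uniformly dense domains:\\
a proof without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a plane convex body. A set $G$ is $K$-dense if, for each $r>0$,
the area of $G\cap(x+rK)$ takes the same positive value at all boundary
points $x$ of $G$. Magnanini and Marini proved, with no regularity
assumptions, that a bounded $K$-dense set is an ellipse homothetic to $K$.
We give a short, self-contained proof of their theorem. One differentiation
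along $\pa G$ and an extremal argument show that parallel chords of $G$ have
collinear midpoints. Curvature, affine inequalities and Petty's theorem are
not needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a convex body $K\subset\RR^2$ and a measurable set $G\subset\RR^2$
of area $V(G)>0$. The set $G$ is called \emph{uniformly $K$-dense}, or
\emph{$K$-dense}, when
\begin{equation}\label{dense}
V(G\cap(x+rK))=v(r)\quad\text{for all } x\in\pa G,\ r>0,
\end{equation}
for some function $v:(0,\infty)\to(0,\infty)$. Boundaries are understood in
the topological sense.

The notion comes from the heat equation. When $K$ is a Euclidean ball,
Magnanini, Prajapat and Sakaguchi \cite{MPS} showed that \eqref{dense} holds
exactly when $\pa G$ stays isothermic under the heat flow starting from the
characteristic function of $G$. Amar, Berrone and Gianni \cite{ABG} treated
general plane bodies, with $\pa G$ of class $C^4$ and $\pa K$ of class $C^2$,
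and found that only ellipses occur; they used three terms of the expansion of
\eqref{dense} at $r=0$. Magnanini and Marini \cite{MM1} then removed the
smoothness assumptions and obtained the following result.

\begin{thm}\label{th:main}
Let $K\subset\RR^2$ be a convex body. If a bounded measurable set
$G\subset\RR^2$ is $K$-dense, then $G$ and $K$ are homothetic ellipses.
\end{thm}

Since $G$ need not be closed, the conclusion means that
$\inte E\subseteq G\subseteq E$ for a closed solid ellipse $E$ homothetic to
$K$. The converse is evident for a disc $K$ centred at the origin, and
follows for centred ellipses by a linear map.

We know of two proofs of Theorem \ref{th:main}. The one in \cite{MM1} raises
the regularity of $\pa G$ to $C^{2,1}$, extracts the curvature from the
expansion at $r=0$, and deduces that $G$ is centrally symmetric. It ends with
Minkowski's inequality, an inequality for the affine area, and a
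characterization of ellipses due to Petty \cite{Pe}. The one in \cite{MM2},
which is valid in every dimension, starts from the same regularity theory. It
proves that the curvature is positive, expands \eqref{dense} at the radius
for which $x+rK$ first covers $G$, and again passes through the symmetry of
$G$ and Petty's theorem. A similar route had been taken by Meyer, Reisner and
Schmuckenschl\"ager \cite{MRS} for a related problem. In both proofs, most of
the work goes into deriving an equation for the curvature.

The proof given here has no such equation. It uses only first derivatives,
needs no separate proof that $G$ is symmetric, and relies on nothing beyond
calculus and the basic properties of supporting lines. On the other hand, it
is confined to the plane. It has three steps.

In Section \ref{sec:convex} we show that $G$ is a strictly convex body of
class $C^1$ and that $K=G-G$ after a dilation. These facts are due to
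\cite{MM1}, as is the idea of obtaining $K=G-G$ from the farthest points of
$G$ and their normals. We reprove them more briefly, by observing that
farthest points also give convexity and that the symmetry of $K$ need not be
known beforehand.

In Section \ref{sec:chords} we differentiate \eqref{dense} with respect to
$x$, rather than expanding it in $r$. The outcome is that \emph{a chord of
$G$ parallel to the tangent at $x$ has its two ends at the same $K$-distance
from $x$}. The potentials used in the computation come from \cite{MM1}, and
the derivative of the volume of an intersection is well known (see
\cite[Lemma 2.1]{MRS}). We also use, and prove, a form of the monotonicity
lemma of Minkowski geometry (see \cite{MSW} and, for bodies of constant
width, \cite{AM}).

Section \ref{sec:ellipse} contains the main new step. If a chord of a
parallel family is not bisected by the segment joining the two points of
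tangency, the property above lets us pass from a most unbalanced chord to
another one farther along, and this leads to a contradiction. Hence the
midpoints of parallel chords are collinear. That this characterizes ellipses
is the classical theorem of Bertrand and Brunn (see \cite{So}). We include
its standard proof by moments of inertia, which can also be found in
\cite{ZQ}.

\section{Convexity and smoothness of $K$-dense sets}\label{sec:convex}

From now on, $G$ is bounded and $K$-dense. The origin is an interior point of
$K$. Otherwise $K$ would lie in a half-plane
$\{y:\langle y,u\rangle\ge0\}$, and a point $x\in\overline G$ maximizing
$\langle\cdot,u\rangle$ would give $v=0$. We may therefore use the gauge
\[
\|y\|=\min\{r\ge 0: y\in rK\}.
\]
Note that $K$-density is preserved if we dilate $K$, or if we apply an
invertible affine map to $G$ and its linear part to $K$.

\begin{lem}\label{lem:convex}
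Let $C$ be the convex hull of $\overline G$. Then
$\inte C\subseteq G\subseteq C$ and, after a dilation of $K$,
\begin{equation}\label{far}
C-C\subseteq K,\qquad \max_{y\in C}\|y-x\|=1\quad\text{for all }x\in\pa G.
\end{equation}
\end{lem}

\begin{proof}
As $v>0$, every neighborhood of a point of $\overline G$ meets $G$ in a set
of positive area. Thus, for $x\in\pa G$, we have $v(r)=V(G)$ if and only if
the closed convex set $x+rK$ contains $\overline G$, that is, contains $C$.
So the maximum in \eqref{far} is independent of $x$, and we dilate $K$ to
make it $1$. Then $C-x\subseteq K$ for all $x\in\pa G$. Since $C$ is also the
convex hull of $\pa G$, we get $C-C\subseteq K$.

If $x\in\inte C$, it follows that $C-x\subseteq\inte K$, whence
$x\notin\pa G$. The connected set $\inte C$ thus misses $\pa G$. It meets
$G$, because $V(G)>0$, and so it is contained in $G$.
\end{proof}

The sets $G$ and $C$ have the same boundary and differ by a null set.
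Henceforth we assume that $G=C$ and that \eqref{far} holds. The next
observation will be used repeatedly.

\begin{lem}\label{lem:normal}
Let $y,z\in G$ with $y-z\in\pa K$, and let $n$ be an outer normal to $K$ at
$y-z$. Then $y,z\in\pa G$, and $n$ and $-n$ are outer normals to $G$ at $y$
and $z$, respectively.
\end{lem}

\begin{proof}
Since $G-G\subseteq K$, the point $y-z$ maximizes $\langle\cdot,n\rangle$ on
$G-G$. Hence $y$ maximizes it on $G$, and $z$ minimizes it on $G$.
\end{proof}

Recall that a closed convex curve has a unique supporting line at all but
countably many points, and that it is of class $C^1$ if there are no
exceptional points.

\begin{thm}\label{th:structure}
With the above normalization:
\begin{itemize}
\item[(a)] $\pa G$ is of class $C^1$;
\item[(b)] $K=G-G$, and $\|\cdot\|$ is a norm of class $C^1$ away from the
origin;
\item[(c)] $G$ is strictly convex.
\end{itemize}
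\end{thm}

\begin{proof}
(a) Let $x\in\pa G$. The sets $(G-x)/r$ increase as $r\downarrow0$, and the
closure of their union is the tangent cone $T_x$. Therefore
\[
V(K\cap T_x)=\lim_{r\to0^+}v(r)/r^2
\]
is independent of $x$. Take boundary points $x_j\to x$ at which $T_{x_j}$ is
a half-plane. Along a subsequence, these half-planes converge to a half-plane
$H$, and $V(K\cap H)=V(K\cap T_x)$. From $G-x_j\subseteq T_{x_j}$ we get
$T_x\subseteq H$. As $0\in\inte K$, the equality of the areas forces $T_x=H$.
So the supporting line at $x$ is unique.

(b) Given a unit vector $u$, let $z\in\pa G$ have outer normal $-u$. By
\eqref{far}, there is $y\in G$ with $y-z\in\pa K$. By Lemma \ref{lem:normal}
and (a), the outer unit normal to $K$ at $y-z$ can only be $u$. Thus every
linear function attains its maximum over $K$ on the compact convex subset
$G-G$, and so $K=G-G$. In particular, $K=-K$. Lemma \ref{lem:normal} and (a)
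now show that $K$ has a unique outer unit normal at each boundary point.
Hence $\pa K$ is of class $C^1$, and so is $\|\cdot\|$ away from the origin.

(c) Suppose that $\pa G$ contains a segment. Evaluating \eqref{dense} at its
midpoint, we find $r>0$ with $v(r)=V(rK)/2$. For any $x\in\pa G$, the closed
set $G\cap(x+rK)$ lies in one of the two halves into which the tangent at $x$
cuts $x+rK$. It has the area of that half, so it coincides with it. Then $x$
is the midpoint of a segment contained in $G$, which is false when $x$ is an
extreme point of $G$.
\end{proof}

\section{Chords parallel to a tangent line}\label{sec:chords}

Fix a direction, which we call horizontal. By Theorem \ref{th:structure},
exactly two points of $\pa G$ have a horizontal tangent. Choose affine
coordinates $(s,t)$ in which these points are $o=(0,0)$ and $e=(0,1)$ and the
tangents are $t=0$ and $t=1$. We call $t$ the \emph{height}. Then
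\[
G=\{(s,t):0\le t\le1,\ -a(t)\le s\le b(t)\},
\]
where $a$ and $b$ are continuous on $[0,1]$, vanish at $0$ and $1$, and are
positive and of class $C^1$ on $(0,1)$. We denote the ends of the chord at
height $t$, and their distances from $o$, by
\[
p(t)=(-a(t),t),\quad q(t)=(b(t),t),\qquad
\al(t)=\|p(t)\|,\quad \be(t)=\|q(t)\|.
\]

\begin{lem}\label{lem:monotone}
The functions $\al$ and $\be$ are increasing homeomorphisms of $[0,1]$.
\end{lem}

\begin{proof}
We treat $\al$; the proof for $\be$ is the same. We have $\al(0)=0$, and
$\al(1)=1$ because $e$ is the highest point of $K=G-G$. By Rolle's theorem,
it is enough to show that $\al'$ has no zero in $(0,1)$.

Suppose that $\al'(t)=0$, and put $p=p(t)$. By the chain rule, the tangent to
$\pa K$ at $p/\|p\|$ is parallel to the tangent to $\pa G$ at $p$. Write
$p/\|p\|=y-z$ with $y,z\in G$. By Lemma \ref{lem:normal}, $y$ and $z$ are the
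two points of $\pa G$ whose tangents have that direction, so $p$ is one of
them. The line through $y$ and $z$ then contains the point $p$ and is
parallel to the vector $p$; hence it contains $o$. By strict convexity, it
meets $\pa G$ only twice, so $\{y,z\}=\{p,o\}$. But then the tangent at $p$
is horizontal, which is impossible for $0<t<1$.
\end{proof}

\begin{thm}\label{th:chord}
For every $t\in[0,1]$, we have $\|p(t)\|=\|q(t)\|$.
\end{thm}

\begin{proof}
The difference $\psi=\al^{-1}-\be^{-1}$ of the inverse functions is
continuous and vanishes at $0$ and $1$. Extend it by zero to $[0,\infty)$,
and set
\[
\phi(r)=\int_0^r\psi(\tau)\,d\tau,\qquad f(x)=\int_G\phi(\|y-x\|)\,dy.
\]
Since $\phi'(0)=0$, the function $\phi(\|\cdot\|)$ is of class $C^1$ on
$\RR^2$, and so is $f$. By Fubini's theorem and \eqref{dense},
\[
f(x)=\int_0^1\psi(r)\,[V(G)-v(r)]\,dr\quad\text{for }x\in\pa G.
\]
Thus $f$ is constant on $\pa G$, and its tangential derivative $\pa_sf(o)$
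vanishes. Differentiating under the integral sign and integrating along
horizontal chords, we obtain
\[
0=\int_G\pa_s\big[\phi(\|(s,t)\|)\big]\,ds\,dt
 =\int_0^1\big[\phi(\be(t))-\phi(\al(t))\big]\,dt.
\]
By Fubini's theorem again,
$\int_0^1\phi(\be(t))\,dt=\int_0^1\psi(r)\,[1-\be^{-1}(r)]\,dr$, and likewise
for $\al$. The last display therefore reads $\int_0^1\psi(r)^2\,dr=0$. Hence
$\al=\be$.
\end{proof}

\section{Affine symmetries and proof of the characterization}
\label{sec:ellipse}

We keep the notation of Section \ref{sec:chords}.

\begin{thm}\label{th:reflection}
We have $a=b$; that is, $G$ is invariant under the affine reflection
$(s,t)\mapsto(-s,t)$.
\end{thm}

\begin{proof}
We measure the imbalance of the chord at height $t\in(0,1)$ by
\[
\rho(t)=\max\left\{\frac{a(t)}{b(t)},\frac{b(t)}{a(t)}\right\}.
\]
The tangent at $o$ is horizontal, so, as $t\to0$, the vectors
$p(t)/\|p(t)\|$ and $q(t)/\|q(t)\|$ tend to the two opposite horizontal
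vectors of norm $1$. The denominators are equal by Theorem \ref{th:chord}.
Comparing first coordinates, we see that $\rho(t)\to1$ as $t\to0$. Exchanging
the roles of $o$ and $e$, we also get $\rho(t)\to1$ as $t\to1$.

Suppose that $a\ne b$. Then $\rho$ attains a maximum $M>1$, and there is a
\emph{largest} $t_0\in(0,1)$ with $\rho(t_0)=M$. Consider the linear map
\[
L(s,t)=(-s/M,\,t).
\]
Since $a\le Mb$ and $b\le Ma$, we have $LG\subseteq G$. Moreover, for
$0<t<1$,
\begin{equation}\label{contact}
\rho(t)=M\iff Lx\in\pa G\ \text{ for some $x\in\pa G$ of height $t$},
\end{equation}
and in that case $x$ and $Lx$ are the two ends of the chord at height $t$.

Take such an $x$ at height $t_0$. By Theorem \ref{th:chord} and Lemma
\ref{lem:monotone}, $x$ and $Lx$ have the same norm $r\in(0,1)$. As $K=G-G$,
there are $y,z\in G$ with
\[
y-z=x/r\in\pa K,\qquad\text{and then}\qquad Ly-Lz=Lx/r\in\pa K.
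\]
Since $Ly,Lz\in G$, Lemma \ref{lem:normal} shows that both $y$ and $Ly$ lie
on $\pa G$.

Let $t_1$ be the height of $y$. The height of $z$ is non-negative, so
$t_1\ge t_0/r>t_0$. Also $t_1<1$: otherwise $y=e$, Lemma \ref{lem:normal}
would give $z=o$, and $x=re$ would have first coordinate zero, whereas
$a(t_0),b(t_0)>0$. Now \eqref{contact} yields $\rho(t_1)=M$, against the
choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Section \ref{sec:convex}, we may assume that $G$ is a convex body and that
$K=G-G$. After an affine transformation, we may also assume that
\begin{equation}\label{inertia}
\int_G y\,dy=0,\qquad\int_G y\,y^{T}\,dy=\lambda I
\quad\text{for some }\lambda>0.
\end{equation}
Let $u$ be any unit vector. Theorem \ref{th:reflection}, with $u$ as the
horizontal direction, provides an affine map $R$ with $RG=G$, whose linear
part has determinant $-1$ and sends $u$ to $-u$. This map fixes the centroid
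of $G$, so it is linear. The substitution $y\mapsto Ry$ in \eqref{inertia}
gives $RR^T=I$. Hence $R$ is the orthogonal reflection in the line $u^\perp$.

The convex body $G$ is thus symmetric about every line through the origin.
It is therefore a disc, and $K=G-G=2G$.
\end{proof}

\end{document}
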